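\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{combelow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Marcut}{M\u{a}rcu\cb{t}}

\begin{document}
\title{Deformations of the Lie-Poisson sphere by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Marcut\ classified the Poisson structures near the Lie-Poisson sphere of a compact semisimple Lie algebra, using a rigidity theorem of Nash-Moser type. We give a short proof in which the only iteration is a contraction in the supremum norm. It also shows that closeness in the $C^2$-topology is enough.
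\end{abstract}

\maketitle

\section*{Introduction}

A \textbf{Poisson structure} on a manifold is a bivector field $\pi$ whose bracket $\{f,h\}=\pi(df,dh)$ obeys the Jacobi identity. The functions that commute with all others are its \textbf{Casimirs}. Multiplying $\pi$ by a positive Casimir gives another Poisson structure, with the same symplectic leaves and rescaled symplectic forms.

Let $\g$ be a compact semisimple Lie algebra. We fix an $Aut(\g)$-invariant inner product and use it to identify $\g^*$ with $\g$. The linear Poisson structure
\[\pi_{\g}(x)(v,w)=\langle x,[v,w]\rangle\]
is tangent to the unit sphere $\Sph\subset\g$. Its restriction $\pi_{\Sph}$ makes $\Sph$ into the \textbf{Lie-Poisson sphere}. The Casimirs of $\pi_{\Sph}$ are the functions invariant under inner automorphisms, so the action of $Aut(\g)$ on them factors through $Out(\g)$.

The following theorem is due to \Marcut\ \cite{MarDef}, with a larger integer $p$ in place of $2$.

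\begin{mtheorem}\label{main}
Let $\g$ be a compact semisimple Lie algebra.
\begin{enumerate}[(a)]
\item There is a $C^2$-open set $\mathcal{W}\subset\mathfrak{X}^2(\Sph)$, containing $f\pi_{\Sph}$ for all positive Casimirs $f$, with the following property. Each Poisson structure in $\mathcal{W}$ equals $\psi_*(h\pi_{\Sph})$ for some positive Casimir $h$ and some diffeomorphism $\psi$ isotopic to the identity.
\item If $f_1,f_2$ are positive Casimirs, then $f_1\pi_{\Sph}$ and $f_2\pi_{\Sph}$ are isomorphic if and only if $f_1=f_2\circ\sigma$ for some $\sigma\in Aut(\g)$, that is, if and only if they lie in one $Out(\g)$-orbit.
\end{enumerate}
\end{mtheorem}

In \cite{MarDef}, and in \cite[Chapter 7]{thesis}, part (a) is deduced from the rigidity theorem of \cite{MarRig}. That theorem is proved by the Nash-Moser method, following Conn \cite{Conn}, and it gives $p=7(\lfloor\dim\g/2\rfloor+5)$. Part (b) is deduced from Papadima's description of the cohomology automorphisms of flag manifolds \cite{Papadima}. Geometric alternatives to the Nash-Moser method are known for Conn's theorem \cite{CrFe} and for normal forms around Poisson submanifolds \cite{FeMa}. They start from a submanifold along which the first jet of the structure is known, and an arbitrary perturbation of $\pi_{\Sph}$ does not come with one.

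Our proof uses none of these theorems. Apart from basic facts on compact Lie groups, it needs only Hodge theory on such a group. The idea is as follows. A Poisson map $\Phi$ from $\pi_{\g}$ to a nearby structure $\Pi$ has to satisfy $\{\Phi_i,\Phi_j\}=\Pi_{ij}(\Phi)$. This equation is quadratic in the derivatives of $\Phi$, which is why derivatives are lost. We first ask for less, namely a morphism $(\Phi,a)$ between the cotangent Lie algebroids, where the bundle map $a$ is not tied to $d\Phi$. The equations for $(\Phi,a)$ are \emph{semilinear}: derivatives enter only through a fixed Chevalley-Eilenberg differential. So they can be solved by a contraction. The flow of an explicit vector field then corrects $\Phi$ to a Poisson map.\\

Several ingredients are borrowed. The passage to $\g\setminus\{0\}$ and the comparison of symplectic classes in part (b) come from \cite{MarDef}. Homotopy operators are built from Hodge theory in \cite{MarRig}. The morphism equations are those of the Poisson sigma model (see \cite{BKS}), and turning the cotangent algebroid into an action algebroid is a step discussed by Weinstein \cite{Weinstein}. Solving for the map that goes out of the model, so that the principal part is fixed, recalls Newlander and Nirenberg \cite{NN}. Solving a projected equation first, and recovering the full one from a Bianchi identity, is Kuranishi's device \cite{Kuranishi}. The last step is Moser's path method \cite{Moser}, applied to infinitesimally multiplicative 2-forms \cite{BCWZ}, as in \cite[Appendix A]{FeMa}. Our contribution is the observation that, combined in this way, these tools lose no derivatives.\\

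\noindent\textbf{The outline of the paper.} Section \ref{sec:a} reduces part (a) to a rigidity statement for homogeneous Poisson structures, which is proved in Section \ref{sec:rigid}. Section \ref{sec:flag} replaces Papadima's theorem by a computation of volumes. Section \ref{sec:b} contains the proof of part (b).

\section{Proof of part (a) of Theorem \ref{main}}\label{sec:a}

Put $P:=\g\setminus\{0\}$. Let $x_i$ be the coordinates in an orthonormal basis $e_i$ of $\g$; repeated indices are summed. For a bivector $\Pi$ on $P$ we write $\Pi_{ij}:=\Pi(dx_i,dx_j)$ and $\Pi^\sharp\beta:=\Pi(\beta,\cdot)$.

A function $u$ on $P$ has \textbf{degree} $s$ if $u(tx)=t^su(x)$ for all $t>0$. A map $P\to P$, a vector field or a bivector is \textbf{homogeneous} if its components have degree one. For a smooth function $u$ on $P$ with values in a Euclidean space, let
\[\|u\|_m:=\sup_{x\in\Sph}|\nabla^mu(x)|,\]
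where $\nabla^mu$ is the tensor of all partial derivatives of order $m$, with its Euclidean norm.

\begin{proposition}\label{rigid}
There is $\varepsilon>0$ with the following property. If $\Pi$ is a homogeneous Poisson structure on $P$ and $\|\Pi-\pi_{\g}\|_m<\varepsilon$ for $m=0,1,2$, then there is a Poisson diffeomorphism $\Psi:(P,\pi_{\g})\to(P,\Pi)$ which is joined to the identity by a smooth path of homogeneous diffeomorphisms.
\end{proposition}

We postpone the proof to the next section.

\begin{proof}[Proof of part (a) of Theorem \ref{main}]
Use polar coordinates $(\xi,\rho)\in\Sph\times\mathbb{R}_+$ on $P$. A bivector $\pi$ on $\Sph$ extends to the homogeneous bivector $\widehat{\pi}:=\rho^{-1}\pi$, tangent to the spheres. If $\pi$ is Poisson, then so is $\widehat\pi$, and $\rho$ is a Casimir of it. Note that $\widehat{\pi_{\Sph}}=\pi_{\g}$. For a positive Casimir $f$ of $\pi_{\Sph}$, the homogeneous diffeomorphism $\Theta_f(\xi,\rho):=(\xi,f(\xi)\rho)$ satisfies
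\begin{equation}\label{theta}
(\Theta_f)_*\pi_{\g}=\widehat{f\pi_{\Sph}}.
\end{equation}

Let $\mathcal{W}$ consist of all $\pi$ such that, for some positive Casimir $f$,
\[\|\Theta_f^*\widehat{\pi}-\pi_{\g}\|_m<\varepsilon,\qquad m=0,1,2.\]
This is a union of $C^2$-open sets, and by \eqref{theta} it contains every $f\pi_{\Sph}$.

Let $\pi\in\mathcal{W}$ be Poisson, and apply Proposition \ref{rigid} to $\Theta_f^*\widehat\pi$. The Poisson diffeomorphism $\Theta_f\circ\Psi:(P,\pi_{\g})\to(P,\widehat\pi)$ is homogeneous, so it has the form
\[(\xi,\rho)\mapsto(\psi(\xi),h(\xi)\rho),\qquad h>0.\]
Here $\psi$ is the diffeomorphism of $\Sph$ induced by $\Psi$, so it is isotopic to the identity. The function $h\rho$ is the pullback of the Casimir $\rho$, and therefore $h$ is a Casimir of $\pi_{\Sph}$. Our map is thus $(\psi\times\mathrm{Id})\circ\Theta_h$, and \eqref{theta} gives $\psi_*(h\pi_{\Sph})=\pi$.
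\end{proof}

\section{Proof of Proposition \ref{rigid}}\label{sec:rigid}

Let $G$ be the 1-connected Lie group integrating $\g$. It is compact and $\pi_2(G)=0$, so $H^1(G)=H^2(G)=0$ (see \cite{BtD}).

\subsection{The homotopy operator}

For $v\in\g$, let $X_v(x):=[x,v]$ be the Hamiltonian vector field of $\langle v,x\rangle$ for $\pi_{\g}$. Then $[X_v,X_w]=X_{[v,w]}$. So $\A^q:=C^\infty(P,\Lambda^q\g^*)$ is a differential graded algebra under the wedge product and the Chevalley-Eilenberg differential $\delta$. In low degrees,
\[(\delta h)(v)=X_vh,\qquad(\delta c)(v,w)=X_vc(w)-X_wc(v)-c([v,w]).\]
The spaces $\CC^q:=\A^q\otimes\g$ form a differential graded Lie algebra. It contains the inclusion $x\in\CC^0$ and the element $\theta\in\CC^1$ given by $\theta(v)=v$. These satisfy
\begin{equation}\label{model}
\delta x+[\theta,x]=0,\qquad\delta\theta+\tfrac12[\theta,\theta]=0.
\end{equation}
We put $D:=\delta+[\theta,\cdot]$.

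\begin{lemma}\label{homotopy}
There are a linear operator $K:\CC^\bullet\to\CC^{\bullet-1}$ and a constant $\kappa$ such that:
\begin{enumerate}[(a)]
\item $K^2=0$, and on $\CC^1$ and $\CC^2$ we have $DK+KD=\mathrm{Id}$, hence also $KDK=K$;
\item $\|K\omega\|_m\le\kappa\|\omega\|_m$ for all $m\geq 0$, with the same $\kappa$;
\item $K[\omega,x]=[K\omega,x]$, and $K$ preserves the degree of $\omega$ as a function on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Green operator of the Hodge Laplacian of a left invariant metric on $G$, and let $K_G:=d^*\Gamma$. Then $K_G^2=0$, and $dK_G+K_Gd=\mathrm{Id}$ on 1-forms and 2-forms, because none of these is harmonic except zero. The operator $K_G$ is pseudodifferential of order $-1$. So its kernel is $O(\mathrm{dist}^{1-\dim G})$, and in particular integrable \cite[Chapter 7]{Taylor}. It also commutes with left translations. Hence, regarding forms as maps $G\to\Lambda\g^*$ by left translation,
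\[(K_G\beta)(g')=\int_Gk(g)\,\beta(g'g)\,dg,\qquad\text{where } k\in L^1(G,\mathrm{End}(\Lambda\g^*)).\]

Let $G$ act on $\CC^0$ by $(g\cdot u)(x):=Ad_g\,u(Ad_g^{-1}x)$, and on $\CC^q=\Lambda^q\g^*\otimes\CC^0$ through the second factor only. Define
\[K\omega:=\int_Gk(g)\,(g\cdot\omega)\,dg,\qquad\kappa:=\int_G|k(g)|\,dg,\]
where $|k(g)|$ is the operator norm. The action preserves each $\|\cdot\|_m$, preserves degrees of functions, and fixes $x$. This gives (b) and (c).

The infinitesimal action is $v\cdot u=X_vu+[v,u]$, so $D$ is the Chevalley-Eilenberg differential of the module $\CC^0$. For $z\in P$, consider the $\g$-valued form on $G$ given by $\omega^z(g):=(g\cdot\omega)(z)$. Then
\[(D\omega)^z=d(\omega^z),\qquad(K\omega)^z=K_G(\omega^z),\qquad\omega(z)=\omega^z(1).\]
So (a) follows from the identities for $K_G$.
\end{proof}

\subsection{A morphism of Lie algebroids}

Let $\Pi$ be a Poisson structure on $P$. For $\Phi=\Phi_je_j\in\CC^0$ with values in $P$, and $a=a_ie_i\in\CC^1$, define $F\in\CC^1$ and $H\in\CC^2$ by
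\begin{equation}\label{defect}
F_j:=\delta\Phi_j-\Pi_{ij}(\Phi)\,a_i,\qquad H_k:=\delta a_k+\tfrac12\,\partial_k\Pi_{ij}(\Phi)\,a_ia_j.
\end{equation}
The equations $F=H=0$ say that $(\Phi,a)$ is a morphism from the cotangent Lie algebroid of $\pi_{\g}$ to that of $\Pi$. We will only use the formulas. For $\Pi=\pi_{\g}$ they read $F=\delta\Phi+[a,\Phi]$ and $H=\delta a+\frac12[a,a]$, so by \eqref{model} the pair $(x,\theta)$ is a solution.

The Jacobi identity for $\Pi$ enters through the following Bianchi identities.

\begin{lemma}\label{bianchi}
For any $\Phi$ and $a$,
\begin{align*}
\delta F_j&=-\partial_l\Pi_{ij}(\Phi)\,F_la_i-\Pi_{ij}(\Phi)\,H_i,\\
\delta H_k&=\tfrac12\,\partial_l\partial_k\Pi_{ij}(\Phi)\,F_la_ia_j+\partial_k\Pi_{ij}(\Phi)\,H_ia_j.
\end{align*}
\end{lemma}

\begin{proof}
Write $\eta_i:=\partial/\partial x_i$. The Poisson differential $d_\Pi$ is the derivation of $\mathfrak{X}^\bullet(P)$ with
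\[d_\Pi x_j=\Pi_{ij}\eta_i,\qquad d_\Pi\eta_k=-\tfrac12\partial_k\Pi_{ij}\eta_i\eta_j,\]
and $d_\Pi^2=0$ by the Jacobi identity. Let $\chi:\mathfrak{X}^\bullet(P)\to\A^\bullet$ be the algebra map with $\chi(h)=h\circ\Phi$ on functions and $\chi(\eta_i)=a_i$. Then $R:=\delta\chi-\chi d_\Pi$ is a derivation of degree one along $\chi$, and
\[R(h)=\partial_lh(\Phi)F_l,\qquad R(\eta_k)=H_k,\qquad\delta R=-Rd_\Pi.\]
Apply the last identity to $x_j$ and to $\eta_k$.
\end{proof}

\begin{lemma}\label{solve}
For every sufficiently small $r>0$ the following holds. Let $\Pi=\pi_{\g}+Z$ be a homogeneous Poisson structure with $\|Z\|_m\le r^2$ for $m=0,1,2$. Then $F=H=0$ has a smooth solution
\[\Phi=x+y,\qquad a=\theta+b,\]
where $y$ and $b$ are functions of degree one and zero respectively, $\|y\|_1\le r$ and $\|b\|_0\le r$.
\end{lemma}

\begin{proof}
We assume $r\le1/2$, and $C$ denotes constants that depend only on $\g$. By \eqref{model},
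\begin{equation}\label{expand}
F=Dy+[b,x]+N_1,\qquad H=Db+N_2,
\end{equation}
where
\[N_1:=[b,y]-Z_{ij}(\Phi)\,a_ie_j,\qquad N_2:=\tfrac12[b,b]+\tfrac12\,\partial_kZ_{ij}(\Phi)\,a_ia_je_k.\]
Put $u:=(y,b)$ and $N:=(N_1,N_2)$. The point is that $N$ contains no derivative of $u$: it is a smooth function $N(x,u)$ of $x$ and of the value of $u$ at $x$. On the compact set $\{|x|=1,\ |u|\le r\}$ we have $1/2\le|x+y|\le3/2$. By homogeneity, $Z$, $\nabla Z$ and $\nabla^2Z$ are at most $2r^2$ at $x+y$. So on this set
\begin{equation}\label{small}
|N|+|\partial_xN|\le Cr^2,\qquad|\partial_uN|\le Cr.
\end{equation}
Take $r$ so small that $\kappa Cr\le1/2$.

\smallskip
\noindent\emph{Step 1: a smooth fixed point.} Let $\mathcal{B}$ be the set of smooth pairs $u=(y,b)$ of degrees one and zero with $\|u\|_0\le r$. Define
\[\mathcal{T}u:=-K\big(N(x,u(x))\big).\]
By Lemma \ref{homotopy} and \eqref{small}, $\mathcal{T}$ maps $\mathcal{B}$ to itself, and
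\[\|\mathcal{T}u-\mathcal{T}u'\|_0\le\tfrac12\|u-u'\|_0.\]
Hence the iterates $u_n:=\mathcal{T}^n(0)$ converge uniformly on $\Sph$.

For $m\ge1$, the chain rule writes $\nabla^m\big(N(x,u(x))\big)$ as $\partial_uN\cdot\nabla^mu$ plus a polynomial in $\nabla u,\dots,\nabla^{m-1}u$, whose coefficients are derivatives of $N$. For $m=1$ this second term is $\partial_xN$. Since $\kappa$ does not depend on $m$, we get
\[\|\mathcal{T}u\|_m\le\tfrac12\|u\|_m+c_m.\]
Here $c_1=r/2$, and $c_m$ depends only on $Z$, $r$, $m$ and an upper bound for $\|u\|_1,\dots,\|u\|_{m-1}$. Thus $\|u_n\|_1\le r$, and by induction on $m$ each sequence $\|u_n\|_m$ is bounded. By homogeneity and the Arzel\`a-Ascoli theorem, $u_n$ converges in $C^\infty(P)$. The limit $u\in\mathcal{B}$ satisfies $\|u\|_1\le r$ and
\[y=-KN_1,\qquad b=-KN_2.\]

\smallskip
\noindent\emph{Step 2: the fixed point is a solution.} Since $K^2=0$, we have $K[b,x]=[Kb,x]=0$. Applying $K$ to \eqref{expand} and using $KDK=K$, we obtain $KF=0$ and $KH=0$. Consequently $K[H,x]=0$, and Lemma \ref{homotopy}(a) gives
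\begin{equation}\label{recover}
F=K\big(DF-[H,x]\big),\qquad H=KDH.
\end{equation}
Now substitute $\Pi=\pi_{\g}+Z$ in the right-hand sides of Lemma \ref{bianchi}. The linear part $\pi_{\g}$ contributes $-[a,F]+[H,\Phi]$ to $\delta F$, and $-[a,H]$ to $\delta H$. On $\Sph$, the terms containing $Z$ are bounded by $Cr^2(|F|+|H|)$, while $|a-\theta|\le r$ and $|\Phi-x|\le r$. Therefore
\[\|DF-[H,x]\|_0+\|DH\|_0\le Cr\,(\|F\|_0+\|H\|_0).\]
With \eqref{recover}, this yields
\[\|F\|_0+\|H\|_0\le\kappa Cr\,(\|F\|_0+\|H\|_0).\]
For small $r$ it follows that $F$ and $H$ vanish on $\Sph$, and by homogeneity on $P$.
\end{proof}

\subsection{From the morphism to a Poisson map}

Any bivector $\Pi$ defines a skew-symmetric bracket on 1-forms,
\[[\beta,\gamma]_\Pi:=\Lie_{\Pi^\sharp\beta}\gamma-\iota_{\Pi^\sharp\gamma}d\beta.\]
It satisfies $[df,dh]_\Pi=d\{f,h\}$ and $[\beta,h\gamma]_\Pi=h[\beta,\gamma]_\Pi+(\Pi^\sharp\beta)(h)\gamma$. For every vector field $V$,
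\begin{equation}\label{lie}
(\Lie_V\Pi)(\beta,\gamma)=[\beta,\gamma]_\Pi(V)-(\Pi^\sharp\beta)\big(\gamma(V)\big)+(\Pi^\sharp\gamma)\big(\beta(V)\big),
\end{equation}
because both sides are $C^\infty(P)$-bilinear in $\beta,\gamma$ and they agree on exact forms. None of this requires $\Pi$ to be Poisson.

\begin{proof}[Proof of Proposition \ref{rigid}]
Fix $r\le1/3$ as in Lemma \ref{solve}, put $\varepsilon:=r^2$, and let $(\Phi,a)$ be the solution given there. Since $\nabla y$ has degree zero, $|\nabla y|\le r$ on all of $P$. So $y$, extended by $y(0)=0$, is $r$-Lipschitz on $\g$. Hence $x+ty$ is a homogeneous diffeomorphism of $P$ for each $t\in[0,1]$. Put
\[\Pi_1:=\Phi^*\Pi,\qquad\alpha^1_v:=a_i(v)\,d\Phi_i\quad(v\in\g).\]
As $\Pi_1(d\Phi_i,d\Phi_j)=\Pi_{ij}(\Phi)$, the equation $F=0$ says that $\Pi_1^\sharp\alpha^1_v=X_v$. The equation $H=0$ then gives
\[[\alpha^1_v,\alpha^1_w]_{\Pi_1}=\big(X_va_k(w)-X_wa_k(v)+\partial_k\Pi_{ij}(\Phi)\,a_i(v)a_j(w)\big)\,d\Phi_k=\alpha^1_{[v,w]}.\]
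The same two relations hold for $\Pi_0:=\pi_{\g}$ and $\alpha^0_v:=d\langle v,x\rangle$. So both $\alpha^0$ and $\alpha^1$ solve the \emph{linear} equations
\begin{equation}\label{IM}
\alpha_w(X_v)=-\alpha_v(X_w),\qquad\alpha_{[v,w]}=\Lie_{X_v}\alpha_w-\iota_{X_w}d\alpha_v,
\end{equation}
and therefore so does $\alpha^t:=(1-t)\alpha^0+t\alpha^1$.

The coefficients of $\alpha^t_v$ have degree zero, and
\[|\alpha^t_v-\alpha^0_v|\le(2r+r^2)|v|<|v|\qquad(v\neq0,\ t\in[0,1]).\]
Thus the forms $\alpha^t_{e_i}$ are a coframe on $P$, and we can extend $\Pi_0,\Pi_1$ to a path by setting $\Pi_t^\sharp\alpha^t_v:=X_v$. By \eqref{IM}, $\Pi_t$ is a homogeneous bivector and $[\alpha^t_v,\alpha^t_w]_{\Pi_t}=\alpha^t_{[v,w]}$. Writing $\alpha^t(V)\in\A^1$ for the cochain $v\mapsto\alpha^t_v(V)$, formula \eqref{lie} becomes
\begin{equation}\label{cobound}
(\Lie_V\Pi_t)(\alpha^t_v,\alpha^t_w)=-\delta\big(\alpha^t(V)\big)(v,w).
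\end{equation}
The Euler vector field $E$ satisfies $\Lie_E\Pi_t=-\Pi_t$. Taking $V=E$, we find
\[\alpha^t_w(X_v)=\delta\big(\alpha^t(E)\big)(v,w).\]
Differentiate this identity and $\Pi_t^\sharp\alpha^t_v=X_v$ with respect to $t$. With $\dot\alpha=\alpha^1-\alpha^0$, we obtain
\[\dot\Pi_t(\alpha^t_v,\alpha^t_w)=-\Pi_t(\dot\alpha_v,\alpha^t_w)=\dot\alpha_v(X_w)=-\delta\big(\dot\alpha(E)\big)(v,w).\]
By \eqref{cobound}, the vector field $V_t$ defined by
\[\alpha^t(V_t)=-\dot\alpha(E)\]
satisfies $\dot\Pi_t+\Lie_{V_t}\Pi_t=0$. It is homogeneous, so $|V_t(x)|\le c|x|$ for some constant $c$. Its flow $\varphi_t$ therefore exists on $P$ for $t\in[0,1]$, is homogeneous, and satisfies $\varphi_t^*\Pi_t=\pi_{\g}$. The path $(x+ty)\circ\varphi_t$ joins the identity to $\Psi:=\Phi\circ\varphi_1$, and $\Psi^*\Pi=\varphi_1^*\Pi_1=\pi_{\g}$.
\end{proof}

\section{Diffeomorphisms of the flag manifold}\label{sec:flag}

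Let $T\subset G$ be a maximal torus with Lie algebra $\tor$, let $\Lambda\subset\tor$ be the kernel of $\exp:\tor\to T$, and let $\mathfrak{c}\subset\tor$ be an open Weyl chamber. We need four textbook facts \cite{BtD,DK,Knapp}.
\begin{enumerate}[(i)]
\item The map $([g],\xi)\mapsto Ad_g\xi$ is a diffeomorphism from $G/T\times\mathfrak{c}$ onto the union of the orbits of maximal dimension, which is open and dense in $\g$.
\item Since $G$ is 1-connected, $\Lambda$ is the coroot lattice. Every coroot $\alpha^\vee$ belongs to a basis of $\Lambda$, so it is a primitive vector.
\item We have $\g=\tor\oplus\bigoplus_{\alpha>0}\mathfrak{m}_\alpha$, where the $\mathfrak{m}_\alpha$ are the real root planes. They satisfy $[\mathfrak{m}_\alpha,\mathfrak{m}_\alpha]=\mathbb{R}\alpha^\vee$, and $[\mathfrak{m}_\alpha,\mathfrak{m}_\beta]\perp\tor$ for $\alpha\ne\beta$.
\item A linear automorphism of $\tor$ that permutes the coroots extends to an automorphism of $\g$ (see \cite[Theorem 7.8]{Knapp}).
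\end{enumerate}

For $\xi\in\tor$, let $\omega_\xi$ be the invariant 2-form on $G/T$ which equals $\langle\xi,[\cdot,\cdot]\rangle$ at the base point. For $\xi\in\mathfrak{c}$ it is the symplectic form of the leaf of $\pi_{\g}$ through $\xi$, up to a sign convention that plays no role. The pullback of $\omega_\xi$ to $G$ is $-d\widetilde\xi$, where $\widetilde\xi$ is the left invariant 1-form extending $\langle\xi,\cdot\rangle$.

As $\pi_1(G)=\pi_2(G)=0$, the homotopy sequence and the Hurewicz theorem give
\[H_2(G/T,\mathbb{Z})\cong\pi_2(G/T)\cong\pi_1(T)\cong\Lambda.\]
We represent $\lambda\in\Lambda$ by the projection of a disc in $G$ bounded by the loop $\exp(-t\lambda)$. Stokes' theorem then gives
\begin{equation}\label{periods}
\int_\lambda\omega_\xi=\langle\xi,\lambda\rangle.
\end{equation}
In particular, the class $[\omega_\xi]$ determines $\xi$.

The next lemma also follows from \cite{Papadima}. Here is a direct proof.

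\begin{lemma}\label{flag}
For each diffeomorphism $\phi$ of $G/T$ there is $\sigma\in Aut(\g)$, preserving $\tor$, such that $\phi^*[\omega_\xi]=[\omega_{\sigma^{-1}\xi}]$ for all $\xi\in\tor$.
\end{lemma}

\begin{proof}
Let $A$ be the automorphism of $\Lambda$ induced by $\phi$ on homology, extended linearly to $\tor$. By \eqref{periods}, $\phi^*[\omega_\xi]=[\omega_{A^{\top}\xi}]$. Let $n$ be the number of positive roots. By (iii) and the invariance of $\omega_\xi$,
\[\int_{G/T}\omega_\xi^n=c\prod_{\alpha>0}\langle\xi,\alpha^\vee\rangle,\]
with a constant $c\ne0$. A diffeomorphism preserves this integral up to sign, so
\[\prod_{\alpha>0}\langle\xi,A\alpha^\vee\rangle=\pm\prod_{\alpha>0}\langle\xi,\alpha^\vee\rangle\qquad\text{for all }\xi\in\tor.\]
By unique factorization of polynomials, each $A\alpha^\vee$ is proportional to a coroot. Both vectors are primitive in $\Lambda$ by (ii), so they agree up to sign. Thus $A$ permutes the coroots, and by (iv) it extends to some $\sigma\in Aut(\g)$. Since $\sigma$ is orthogonal, $A^{\top}=\sigma^{-1}|_{\tor}$.
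\end{proof}

\section{Proof of part (b) of Theorem \ref{main}}\label{sec:b}

With Lemma \ref{flag} in hand, we conclude as in \cite{MarDef}.

\begin{proof}[Proof of part (b) of Theorem \ref{main}]
Each $\sigma\in Aut(\g)$ preserves $\Sph$ and $\pi_{\Sph}$, so it maps $(f_2\circ\sigma)\pi_{\Sph}$ to $f_2\pi_{\Sph}$.

Conversely, let $\phi:(\Sph,f_1\pi_{\Sph})\to(\Sph,f_2\pi_{\Sph})$ be a Poisson diffeomorphism. By (i), for both structures the leaves of maximal dimension are the slices of $G/T\times(\mathfrak{c}\cap\Sph)$. The symplectic form of $f_i\pi_{\Sph}$ on the slice over $\xi$ is $\omega_\xi/f_i(\xi)$. On this product we therefore have $\phi(q,\xi)=(\phi_\xi(q),\tau(\xi))$, where the $\phi_\xi$ are diffeomorphisms of $G/T$ and
\[\frac{\phi_\xi^*\,\omega_{\tau(\xi)}}{f_2(\tau(\xi))}=\frac{\omega_\xi}{f_1(\xi)}.\]
The set $\mathfrak{c}\cap\Sph$ is path connected, so the maps $\phi_\xi$ are all homotopic, and a single $\sigma$ from Lemma \ref{flag} serves for all of them. Passing to cohomology,
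\[\frac{\sigma^{-1}\tau(\xi)}{f_2(\tau(\xi))}=\frac{\xi}{f_1(\xi)}.\]
Both numerators are unit vectors and both denominators are positive. Hence $\tau(\xi)=\sigma\xi$ and $f_1(\xi)=f_2(\sigma\xi)$ for all $\xi\in\mathfrak{c}\cap\Sph$. The functions $f_1$ and $f_2\circ\sigma$ are $G$-invariant, and the orbits through $\mathfrak{c}\cap\Sph$ have dense union in $\Sph$. So $f_1=f_2\circ\sigma$.
\end{proof}

\end{document}
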